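\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Question}
\newtheorem*{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\Hall}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{top}}

\title{Universality of power-free shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a power-free shift of exponent at least two contains an isomorphic copy of every aperiodic ergodic system of smaller entropy. This answers a question of Climenhaga for these shifts, which include the ternary square-free shift and the binary cube-free shift. For all remaining exponents we prove the same statement up to a finite period. It follows that every nonempty power-free shift has ergodic measures of all intermediate entropies.
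\end{abstract}

\section{Introduction}

Entropy limits which measure-preserving systems can be coded inside a given subshift. When it is the only limitation, that is, when every aperiodic ergodic system of smaller entropy is isomorphic to an invariant measure on the subshift, the subshift is called universal. Krieger's generator theorem \cite{Krieger} says that full shifts are universal, and the same is true of mixing shifts of finite type \cite{DGS}.

Here we study this property for power-free shifts, which go back to Thue \cite{Thue}. The shift $X^d_\beta$ consists of the sequences on $d$ letters that contain no repetition of exponent at least $\beta$. For instance, $X^3_2$ is the set of ternary sequences with no subword of the form $ww$. Climenhaga asked whether power-free shifts are universal and, if not, whether they at least have measures of every intermediate entropy \cite[Section 2.3]{Climenhaga}. Our main result is the following (Theorem \ref{thm:two} and Corollary \ref{cor:large}).

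\begin{Theorem}\label{thm:intro}
The shift $X^d_\beta$ is universal for every $d\geq 2$ and every $\beta\geq 2$. For every real $\beta>1$, it is universal for all sufficiently large $d$.
\end{Theorem}

Thus every aperiodic ergodic system of entropy less than $\htop(X^3_2)=\log 1.3017\ldots$ has a three-set generator along which almost every orbit is square-free. This includes rigid systems, for which any generator produces names that are repetitions up to an arbitrarily small proportion of errors.

When $\beta<2$ and the alphabet is small we obtain slightly less. There is an integer $q$ such that $X^d_\beta$ contains every aperiodic ergodic system of smaller entropy having the eigenvalue $e^{2\pi i/q}$ (Theorem \ref{thm:period}). We do not know whether $q$ can always be taken to be $1$ (Question \ref{question}). This is still enough to answer the second half of Climenhaga's question, with ergodic measures, for all $d$ and $\beta$. It also applies to shifts that avoid only long repetitions, or that avoid a doubled pattern.

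Invariant measures of power-free shifts have been studied before. Uniqueness of the measure of maximal entropy is proved in \cite{Climenhaga} for $\beta>12$, and follows from \cite{Pavlov} for $\beta>3$ and large $d$. Bui and Rosenfeld \cite{BR} obtained uniform counting bounds. Universality is known under various forms of specification \cite{QS,Burguet,CM}, but to our knowledge it has not been established for any power-free shift of positive entropy. These shifts have no periodic points, so they contain no nonempty shift of finite type and no nonempty subshift with specification.

One step of our proof resembles an idea of Garc\'ia-Ramos, Pavlov and Reyes \cite{GPR}. To apply the theorem of Climenhaga and Thompson \cite{CT} to bounded density shifts, they single out the words in which the average letter over every prefix and every suffix is on the correct side of a threshold, and they show that such words can be concatenated with no gap. We impose a condition of this kind on the information function of a measure instead of on the letters. A repetition across a junction must then copy a word carrying much information, which is unlikely (Lemma \ref{lem:closing}). A random labeling and a Borel coloring of orbits remove the repetitions at larger scales. In the last section we remove the period by making excursions through the Thue--Morse shift and its ternary relatives.

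\section{Definitions and preliminary results}

\subsection{Subshifts}

Let $\A=\{0,\ldots,d-1\}$ and let $\sigma$ be the shift map on $\A^\Z$. A \emph{subshift} is a closed set $X$ with $\sigma X=X$, and $\Lang(X)$ is the set of finite words occurring in its points. Intervals are intervals of integers, and $x_J$ is the restriction of $x$ to $J$. By compactness, disjoint subshifts have only finitely many words in common.

Given a set $\mathcal F$ of \emph{forbidden} words, a finite or infinite word is \emph{legal} if it has no forbidden subword. The legal points of $\A^\Z$ form a subshift $X_{\mathcal F}$. If $L(n)$ is the number of legal words of length $n$, it is well known that $\frac1n\log L(n)\to\htop(X_{\mathcal F})$.

\subsection{Universality}

By a \emph{system} we mean an invertible ergodic measure-preserving transformation of a nonatomic standard probability space. A subshift $X$ \emph{realizes} a system if the system is isomorphic to $(X,\mu,\sigma)$ for some invariant probability measure $\mu$. We say that $X$ is \emph{universal} if it realizes every system of entropy less than $\htop(X)$. A measure is \emph{totally ergodic} if it is ergodic for $\sigma^q$ for all $q\geq1$.

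\begin{Theorem}[Krieger; see {\cite[Section 28]{DGS}}]\label{thm:krieger}
Every mixing shift of finite type is universal.
\end{Theorem}

We also use the following fact to choose markers.

\begin{Theorem}[Kechris, Solecki and Todorcevic {\cite[Section 4]{KST}}]\label{thm:kst}
A Borel graph of degree at most $\Delta<\infty$ on a standard Borel space has a Borel maximal independent set and a Borel proper coloring with $\Delta+1$ colors.
\end{Theorem}

\subsection{Power-free shifts}

A word $w$ of length $\ell$ has \emph{period} $p$ if $w_j=w_{j+p}$ whenever both are defined. For real $\beta>1$, the shift $X^d_\beta$ is obtained by forbidding all words with $\ell\geq\beta p$, and $X^d_{\beta^+}$ by forbidding those with $\ell>\beta p$. Unless it is said to be real, an exponent may be of either kind, and $\beta^+$ comes immediately after $\beta$ in the order.

\begin{definition}
A subshift $X_{\mathcal F}$ is \emph{repetition-avoiding} if there is $\kappa\in(0,1)$ such that all but finitely many $f\in\mathcal F$ contain two different, possibly overlapping, occurrences of some word of length at least $\kappa|f|$.
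\end{definition}

Power-free shifts are repetition-avoiding, with $\kappa=1-1/\beta$. So are shifts that avoid only long repetitions, and shifts that avoid a pattern in which each variable occurs at least twice.

We need three results on growth. First, $X^2_\beta$ has positive entropy only if $\beta\geq(7/3)^+$ \cite{KS}. Second, $\htop(X^3_2)>\log 1.3$ \cite{Kolpakov,Shur}. The third is the following.

\begin{Theorem}[Bui and Rosenfeld {\cite[Section 3]{BR}}]\label{thm:br}
Let $\beta>1$ be real and let $L(n)$ count the legal words for $X^d_\beta$. Suppose that $\lambda>1$ satisfies
$d-\sum_{j\geq1}\lambda^{1-\lceil(\beta-1)j\rceil}\geq\lambda$.
Then $L(n+1)\geq\lambda L(n)$ for all $n$. If moreover
\[
C=1-\sum_{j\geq1}(\lceil\beta j\rceil-1)\lambda^{-\lceil(\beta-1)j\rceil}>0,
\]
then $L(n+m)\geq CL(n)L(m)$ for all $n,m$.
\end{Theorem}

Let $\theta$ be the substitution $0\mapsto01$, $1\mapsto10$, and let $\TM$ be the Thue--Morse shift that it generates. It is minimal, has zero entropy and lies in $X^2_{2^+}$. Its language is invariant under reversal and under exchanging the letters. Let $\Hall_1$ be its image under the code $x\mapsto(1+x_j-x_{j+1})_{j\in\Z}$. Then $\Hall_1\subset X^3_2$. For these classical facts see \cite{Thue,Lothaire}.

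The language of $\Hall_1$ is invariant under reversal and under exchanging $0$ and $2$, and it does not contain $010$. For $a\in\{0,2\}$, let $\Hall_a$ be obtained from $\Hall_1$ by exchanging $1$ and $a$. The minimal shifts $\Hall_0,\Hall_1,\Hall_2$ are distinct, hence disjoint.

Call a position $j$ \emph{special} in a word of $\TM$ if $x_j=x_{j+1}$, and in a word of $\Hall_a$ if $x_j=a$. Points of $\TM$ are concatenations of $01$ and $10$, so in both cases all special positions of a word have the same parity. For later use we note that
\begin{equation}\label{eq:words}
\theta(101100)=100110100101\in\Lang(\TM),\quad\text{and so}\quad 21012021020\in\Lang(\Hall_1).
\end{equation}

\section{Block systems}

Let $\Lambda\in\mathbb N$. A sequence is \emph{$\Lambda$-nonrepetitive} if any two occurrences of a word of length $u\geq1$ in it start more than $\Lambda u$ apart. We first produce such sequences along the orbits of an arbitrary aperiodic transformation. Borel maps into aperiodic subshifts were constructed in \cite{ST,Bernshteyn}. We need the linear bound, and obtain it from nested markers arranged as in a Toeplitz sequence.

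\begin{Lemma}\label{lem:borel}
For every $\Lambda$ there is a finite set $\C$ with the following property. If $S$ is a Borel automorphism of a standard Borel space $\Omega$ with no periodic points, then there is a Borel map $c:\Omega\to\C$ such that $(c(S^j\omega))_{j\in\Z}$ is $\Lambda$-nonrepetitive for every $\omega$.
\end{Lemma}

\begin{proof}
We measure distances along orbits. Put $M_0=\Omega$. By Theorem \ref{thm:kst}, choose a Borel set $M_{k+1}\subset M_k$ that is maximal among those whose points are at least $7^{k+1}$ apart. The gaps of $M_k$ lie in $[7^k,3\cdot7^k]$ by induction, since maximality bounds those of $M_{k+1}$ by $2\cdot7^{k+1}+3\cdot7^k$. In particular, at least two points of $M_k$ lie strictly between consecutive points of $M_{k+1}$. Say that the points of $M_k\setminus M_{k+1}$ have \emph{level} $k$. Their gaps are at most $6\cdot7^k$.

The color has three coordinates. For a point of level $k$, the first is $\mathsf L$ if its predecessor in $M_k$ belongs to $M_{k+1}$, is $\mathsf R$ if its successor in $M_k$ does, and is blank otherwise. The second distinguishes any two points of level $k$ at distance at most $91\Lambda7^k$. The third distinguishes any two points at distance at most $13\Lambda$. By Theorem \ref{thm:kst} these can be chosen Borel, with a number of values depending only on $\Lambda$. On $\bigcap_kM_k$ we give the first two coordinates a fixed value.

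A point of $M_k$ lies in $M_{k+1}$ if and only if its predecessor in $M_k$ carries $\mathsf R$ and its successor carries $\mathsf L$. Necessity is clear. Conversely, a point of level $k$ has a neighbor in $M_k$ of level $k$, and that neighbor does not carry the required symbol. By induction, whether a point has level $k$ is determined by the colors within distance $\sum_{j\leq k}3\cdot7^j<\frac72\cdot7^k$ of it.

Suppose that a word of length $u$ occurs twice along an orbit, at distance $v\geq1$. If $u<13$, the third coordinate gives $v>13\Lambda$. Otherwise choose $k$ with $13\cdot7^k\leq u<91\cdot7^k$. The first occurrence contains a point of level $k$ together with all the colors that determine its level. The corresponding point of the second occurrence therefore has the same level and color, so $v>91\Lambda7^k>\Lambda u$.
\end{proof}

From now on $X=X_{\mathcal F}$ is repetition-avoiding with constant $\kappa$. We fix $\Lambda\geq9/\kappa$ and the corresponding set $\C$. The next notion is a relative of the substitutions used in \cite{Brinkhuis,Brandenburg} to prove exponential growth.

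\begin{definition}
A \emph{block system} for $X$ consists of lengths $\ell_1,\ldots,\ell_r$ and nonempty sets of \emph{blocks} $W_{c,i}\subset\A^{\ell_i}$, for $c\in\C$ and $1\leq i\leq r$, such that every bi-infinite concatenation of blocks
\begin{enumerate}
\item determines the positions of its blocks and their indices $(c,i)$, and
\item belongs to $X$ if its sequence of colors $c$ is $\Lambda$-nonrepetitive.
\end{enumerate}
Its \emph{period} is $\gcd(\ell_1,\ldots,\ell_r)$ and its \emph{rate} is $\min_{c,i}\ell_i^{-1}\log|W_{c,i}|$.
\end{definition}

\begin{Proposition}\label{prop:embed}
Suppose that $X$ has a block system of rate at least $h'>0$ whose period divides $q$. Then $X$ realizes every system of entropy less than $h'$ having the eigenvalue $e^{2\pi i/q}$, by a measure carried by concatenations of blocks.
\end{Proposition}

\begin{proof}
Let $g$ be the period. Form a graph by attaching $N_i=\lceil e^{h'\ell_i}\rceil$ loops of length $\ell_i$ to one vertex, for each $i$. Its edge shift $\Sigma$ is an irreducible shift of finite type of period $g$ and entropy at least $h'$. For each $(c,i)$ choose an injection from the $N_i$ loops into $W_{c,i}$.

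Consider the nonperiodic points of $\Sigma$ in which a loop starts at time $0$, and apply Lemma \ref{lem:borel} to the first return map of this set. This colors every loop of every nonperiodic point. Replace each colored loop by the corresponding block. The resulting map is Borel and commutes with the shift. It takes values in $X$ by property 2 and is injective by property 1. Hence $X$ realizes every system that $\Sigma$ realizes.

The shift $\Sigma$ splits into $g$ cyclically permuted pieces, on each of which $\sigma^g$ is a mixing shift of finite type of entropy at least $gh'$. A system $S$ as in the statement also splits into $g$ cyclically permuted pieces, on each of which $S^g$ is ergodic with entropy less than $gh'$. Apply Theorem \ref{thm:krieger} to one piece and extend equivariantly.
\end{proof}

\section{Universality up to a period}

In this section we fix an ergodic measure $\mu$ on $X$ with entropy $h>0$. Let
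\[
I(x)=-\log\mu\big(x_0\mid x_{(-\infty,0)}\big)
\]
be its information function, so that $\int I\,d\mu=h$. We work with $s$ independent samples $x^a$ of $\mu$, indexed by a finite ordered set. A \emph{site} is a pair $(a,j)$ with $j\in\Z$. It has letter $x^a_j$ and information $I(\sigma^jx^a)$. We order sites lexicographically.

The first two lemmas are standard in information theory; compare \cite{OW}.

\begin{Lemma}\label{lem:copy}
Let $J$ be a finite set of sites. For each of them fix a prediction of its letter which is a measurable function of the letters at earlier sites. The probability that all predictions are correct and the total information on $J$ is at least $t$ is at most $e^{-t}$.
\end{Lemma}

\begin{proof}
To a site $(a,j)\in J$ associate the variable equal to $e^{I(\sigma^jx^a)}$ if the prediction is correct and to $0$ otherwise. Its conditional expectation given the earlier letters is at most $1$. So the product of these variables has expectation at most $1$, and Markov's inequality applies.
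\end{proof}

\begin{Lemma}\label{lem:norepeat}
Fix $s$ and $\delta>0$. The probability that some word of length $\lceil\delta R\rceil$ has two different occurrences in the collection of words $x^a_{[0,2R)}$ tends to $0$ as $R\to\infty$.
\end{Lemma}

\begin{proof}
By the ergodic theorem, with probability tending to $1$ every interval of length $\lceil\delta R\rceil$ in these words has information at least $\delta Rh/2$. For each of the at most $(2sR)^2$ pairs of intervals, predict the later one by copying the earlier one and apply Lemma \ref{lem:copy}.
\end{proof}

A family of words $w_a$ is \emph{$R$-compatible} if each is legal and, for all $a,b$ (possibly equal), the last $\lfloor R/3\rfloor$ letters of $w_a$ followed by the first $\lfloor R/3\rfloor$ letters of $w_b$ form a legal word.

\begin{definition}
The measure $\mu$ \emph{closes up modulo $q$} if there are $\eta>0$ and possibly empty words $t_1,\ldots,t_r$ such that, for infinitely many $R$, there are integers $R_1,\ldots,R_r\in[R,2R]$ with the following properties.
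\begin{enumerate}
\item The greatest common divisor of the numbers $\ell_i=R_i+|t_i|$ divides $q$.
\item For independent samples $x^a$ indexed by $a=(c,i)\in\C\times\{1,\ldots,r\}$, the words $w_a=x^a_{[0,R_i)}t_i$ are $R$-compatible with probability at least $\eta$.
\end{enumerate}
\end{definition}

For $a=(c,i)$ we write $R_a=R_i$ and $\ell_a=\ell_i$. The next proof uses returns to a small good set, as in Katok's construction of horseshoes \cite{Katok}. The good set resembles the collection $\mathcal G$ of \cite{GPR}.

\begin{Lemma}\label{lem:closing}
The measure $\mu$ closes up modulo some $q$. If $\mu$ is totally ergodic, it closes up modulo $1$.
\end{Lemma}

\begin{proof}
We take $r=3$ and all $t_i$ empty, so $s=3|\C|$. Put $\varepsilon=\kappa h/(90s)$. Let $\mathcal G_N$ be the set of $x$ such that
\begin{equation}\label{eq:good}
\Big|\sum_{j\in J}I(\sigma^jx)-h|J|\Big|\leq\varepsilon(|J|+N)
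\end{equation}
for every interval $J$ of the form $[0,\ell)$ or $[-\ell,0)$. The ergodic theorem gives $\mu(\mathcal G_N)\to1$. By the Shannon--McMillan--Breiman theorem and Lemma \ref{lem:norepeat}, for all large $N$ there is a word $u$ of length $2N$, with no repeated subword of length $\lceil2\kappa N/5\rceil$, such that
\[
E=\{x\in\mathcal G_N:x_{[-N,N)}=u\}\quad\text{satisfies}\quad\mu(E)\geq e^{-2N(h+\varepsilon)}.
\]
We take $2N$ larger than the length of each exceptional forbidden word, and impose one more condition on $N$ below.

Let $\mathcal R=\{R\geq1:\mu(E\cap\sigma^{-R}E)\geq\mu(E)^2/2\}$. By the mean ergodic theorem, the gaps of $\mathcal R$ are bounded by some $K$. For large $R\in\mathcal R$, let $R_1=R$ and let $R_2=R_3$ be the next element of $\mathcal R$. Their greatest common divisor divides $q=K!$. If $\mu$ is totally ergodic, the mean ergodic theorem for $\sigma^q$ shows that $\mathcal R\cap(1+q\Z)$ also has bounded gaps. In that case we choose $R_3\in[R,2R]$ from this set, which makes the greatest common divisor $1$.

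Let $\mathcal E$ be the event that $x^a\in E\cap\sigma^{-R_a}E$ for all $a$. Its probability is at least
\[
P=2^{-s}e^{-4sN(h+\varepsilon)}.
\]
Call the intervals $[-N,N)$ and $[R_a-N,R_a+N)$ in the samples $x^a$ \emph{anchors}. On $\mathcal E$ all $2s$ anchors spell $u$, and by \eqref{eq:good} their total information is at least $4sNh-8s\varepsilon N$.

Suppose that $\mathcal E$ holds and compatibility fails for the pair $a,b$. Let $z$ be the word formed at their junction, indexed so that $w_b$ starts at $0$. The part of $z$ before $N$ occurs in $x^a$, and the part from $-N$ on occurs in $x^b$. So a forbidden word in $z$ covers $[-N,N)$ and has length $\ell>2N$. It contains two occurrences of a word of length at least $\kappa\ell$. Cut this word wherever either occurrence crosses $-N$ or $N$, which gives at most five pieces. We obtain two different intervals of length $\lceil\kappa\ell/5\rceil$ in $[-\ell,\ell)$ that spell the same word, each inside or disjoint from $[-N,N)$.

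By the choice of $u$, they are not both inside. If one is inside, the letters of the other are predicted by $u$. If neither is, view both as intervals of sites, and predict the later one by copying the earlier one. In both cases we correctly predict an interval of sites disjoint from the anchors. By \eqref{eq:good}, its information is at least
\[
\kappa\ell h/5-2\varepsilon(\ell+N)\geq\kappa\ell h/5-3\varepsilon\ell.
\]

For each $\ell$ there are at most $4s^2\ell^2$ choices of $a,b$ and the two intervals. Apply Lemma \ref{lem:copy} to the predicted interval together with all the anchors. The probability that $\mathcal E$ holds and compatibility fails is at most
\[
\sum_{\ell>2N}4s^2\ell^2e^{-4sNh+8s\varepsilon N-\kappa\ell h/5+3\varepsilon\ell}
\leq P\cdot2^{s+2}s^2\sum_{\ell>2N}\ell^2e^{-\kappa h\ell/10},
\]
where we used $12s\varepsilon N+3\varepsilon\ell\leq9s\varepsilon\ell=\kappa h\ell/10$. For large $N$ this is less than $P/2$, independently of $R$. So we may take $\eta=P/2$.
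\end{proof}

\begin{Proposition}\label{prop:label}
Suppose that $\mu$ closes up modulo $q$. Let $0<h'<h$ and let $Z$ be a subshift of zero entropy. Then $X$ has a block system of rate at least $h'$, with period dividing $q$, and with no block in $\Lang(Z)$.
\end{Proposition}

\begin{proof}
Let $s=r|\C|$, and choose $\delta\in(0,1/3)$ with $h-\delta-2s\delta\log d>h'$. Take a large $R$ as in the definition, so that $R\leq\ell_a\leq3R$. Put $m=\lfloor\delta R\rfloor$ and $n=\lfloor\kappa m/3\rfloor$. With probability at least $\eta/2$, the family $(w_a)$ has all of the following properties:
\begin{enumerate}
\item[(a)] it is $R$-compatible;
\item[(b)] no word of length $\lfloor n/2\rfloor$ has two different occurrences in it;
\item[(c)] each $x^a_{[0,R_a)}$ lies outside $\Lang(Z)$ and defines a cylinder of measure at most $e^{-(h-\delta)R_a}$.
\end{enumerate}
Here (b) follows from Lemma \ref{lem:norepeat}, as the $t_i$ are fixed. Property (c) follows from the Shannon--McMillan--Breiman theorem and $\htop(Z)=0$.

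A \emph{slot} of $w_a$ is an interval $[kn,kn+n)\subset[0,\ell_a)$, and its \emph{name} is $(a,k)$. The total number $K$ of names is bounded independently of $R$. Label the words of $\A^n$ independently at random: each receives any given name with probability $R^{-2}$, and otherwise stays unlabeled. Say that a family \emph{respects} the labeling if, in every $w_aw_b$, the word in each slot is labeled by the name of that slot and the words in all other intervals of length $n$ are unlabeled.

Consider a family satisfying (b). An interval of length $n$ in $w_aw_b$ has at least half of its letters in one of the two factors. So by (b), it spells the word of a slot only if it is that slot. The family therefore respects the labeling with probability at least
\[
R^{-2K}(1-6s^2R\cdot KR^{-2})\geq\tfrac12R^{-2K}.
\]
By Fubini's theorem, we can fix a labeling for which the families that satisfy (a)--(c) and respect it have probability at least $\frac\eta4R^{-2K}$. We then fix the first and last $m$ letters of every $w_a$, losing a factor of at most $d^{2sm}$. Let $W_a$ be the set of words that occur as $w_a$ in the remaining families. By (c), for large $R$,
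\[
|W_a|\geq\tfrac\eta4R^{-2K}d^{-2sm}e^{(h-\delta)R_a}\geq e^{h'\ell_a}.
\]

It remains to check that the sets $W_a$ form a block system. Let $z$ be a concatenation of blocks. The ends of the blocks have been fixed, so every subword of $z$ of length at most $m$ is legal, and labeled words occur in $z$ exactly at the slots. A label determines the position and index of its block. This proves property 1.

Suppose that the colors of $z$ are $\Lambda$-nonrepetitive and that $z$ contains a forbidden word, necessarily of length $\ell>m$. Inside it, a word of length $e\geq\kappa\ell\geq3n$ occurs twice, at a distance $p$ with $0<p<\ell$. Consecutive slots start less than $2n$ apart, so the first occurrence contains a slot. Let $u\geq1$ be the number of blocks having a slot inside this occurrence. They are consecutive, and $e\leq3R(u+2)\leq9Ru$. The labels show that translation by $p$ carries their positions to those of $u$ consecutive blocks with the same indices. Hence $p$ is a sum of more than $\Lambda u$ block lengths, and
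\[
p>\Lambda uR\geq\Lambda e/9\geq e/\kappa\geq\ell.
\]
This contradiction proves property 2.
\end{proof}

\begin{Theorem}\label{thm:period}
Let $X$ be a repetition-avoiding subshift.
\begin{enumerate}
\item There is $q\geq1$ such that $X$ realizes every system of entropy less than $\htop(X)$ having the eigenvalue $e^{2\pi i/q}$.
\item If $X$ carries a totally ergodic measure of entropy $h$, then it realizes every system of entropy less than $h$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that the entropies are positive. Apply Lemma \ref{lem:closing} to an ergodic measure of maximal entropy for the first statement, and to the given measure for the second. The resulting $q$ does not depend on $h'$. Now use Propositions \ref{prop:label} and \ref{prop:embed}.
\end{proof}

The period cannot be omitted in this generality, since every shift of finite type is repetition-avoiding.

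\begin{corollary}
Every nonempty repetition-avoiding subshift $X$, and in particular every nonempty power-free shift, has ergodic measures of every entropy in $[0,\htop(X)]$.
\end{corollary}

\begin{proof}
The value $\htop(X)$ is attained in every nonempty subshift. For the other values, realize the product of a cycle of length $q$ with a Bernoulli shift or with an irrational rotation.
\end{proof}

\begin{corollary}\label{cor:large}
For every real $\beta>1$, the shift $X^d_\beta$ is universal for all sufficiently large $d$.
\end{corollary}

\begin{proof}
For large $d$, Theorem \ref{thm:br} applies with $\lambda=d/2$ and $C>1/2$. Fekete's lemma then gives $L(n)\leq C^{-1}e^{nh}$, where $h=\htop(X^d_\beta)$. Let $\mu$ be an ergodic measure of maximal entropy. If it is not totally ergodic, there is a partition $\Pi$ into $k\geq2$ cyclically permuted sets. Let $\xi_n$ be the partition according to $x_{[0,n)}$. Since $\Pi$ is invariant, $H_\mu(\Pi\mid\xi_n)\to0$, and subadditivity gives $H_\mu(\xi_n\mid\Pi)\geq nh$. Therefore
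\[
nh-\log C\geq H_\mu(\xi_n)=H_\mu(\xi_n\mid\Pi)+\log k-H_\mu(\Pi\mid\xi_n)\geq nh+\log2-o(1),
\]
which is impossible. So the second part of Theorem \ref{thm:period} applies.
\end{proof}

\section{Universality for exponents at least two}

In this section $X=X^d_\beta$ has positive entropy and $\beta\geq2$. A forbidden word of length $\ell$ and period $p$ thus satisfies $\ell\geq2p$, and $\ell>7p/3$ if $d=2$.

A \emph{connection} from a subshift $Z$ to a subshift $Z'$ is a point of $X\setminus(Z\cup Z')$ that agrees with a point of $Z$ on a left half-line and with a point of $Z'$ on a right half-line. If $Z$ and $Z'$ are disjoint, such a point automatically lies in neither. A connection between two of the shifts $\TM,\Hall_a$ is \emph{odd} if the special positions of the two half-lines have opposite parities.

To leave a subshift, we follow an infinite word whose beginning does not recur. This use of a marker, and of Thue--Morse words as an intermediate stage, comes from the work of Petrova and Shur \cite{PS} and Rukavicka \cite{Rukavicka} on transitions between finite words. For $y=y_1y_2\ldots$ and $p\geq1$, let $b(p)$ be the length of the longest common prefix of $y$ and $y_{p+1}y_{p+2}\ldots$.

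\begin{Lemma}\label{lem:exit}
Let $Y\subset X$ be a subshift and let $y=y_1y_2\ldots$ be legal. Suppose that there is a largest $n\geq1$ with $y_{[1,n]}\in\Lang(Y)$. Choose $x\in Y$ with $x_{[1,n]}=y_{[1,n]}$ and put $z=x_{(-\infty,0]}y$. If $z_{[i,j]}$ is forbidden, with length $\ell$ and period $p$, then
\[
n<j\leq p+b(p)\qquad\text{and}\qquad b(p)\geq\ell-2p+1.
\]
\end{Lemma}

\begin{proof}
Since $x$ and $y$ are legal, $i\leq0$ and $j>n$. The word $y_{[1,j]}$ has period $p$, so $j\leq p+b(p)$. If $i\leq1-p$, then $y_{[1,n+1]}=x_{[1-p,n+1-p]}$, contrary to the choice of $n$. Hence $i\geq2-p$, and $b(p)\geq j-p=i+\ell-1-p\geq\ell-2p+1$.
\end{proof}

In each application $y$ ends in a subshift disjoint from $Y$, so that $n$ is finite.

\begin{Lemma}\label{lem:ternary}
Let $d\geq3$.
\begin{enumerate}
\item For distinct $a,a'\in\{0,1,2\}$ there is an odd connection from $\Hall_a$ to $\Hall_{a'}$.
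\item Let $Y\subset X$ be a subshift with entropy sufficiently close to $\htop(X)$, disjoint from all images of $\Hall_1$ under permutations of $\A$. After permuting the letters of $Y$, there are connections from $Y$ to $\Hall_1$ and from $\Hall_2$ to $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first work in $X^3_2$. Let
\[
F=01021012021020,\qquad G=F_{[3,12]}=0210120210.
\]
In a point of $X^3_2$, every occurrence of $G$ is preceded by $01$, because $0G$, $11G$, $21G$, $02G$, $12G$ and $22G$ all begin with squares. In particular $G\notin\Lang(\Hall_1)$.

By \eqref{eq:words} there is a word $y$ beginning with $F$ such that $y_{[4,\infty)}$ is a half-line of $\Hall_1$. The words $010$, $1021$ and $G$ start at positions $1$, $2$ and $3$ of $y$. None of them belongs to $\Lang(\Hall_1)$, and none recurs in $y$. So a square starting at one of these positions would have period at most $2$, $3$ or $9$, respectively, and inspection of $F$ excludes these periods. Thus $y$ is square-free, and $b(p)\leq2$ for all $p$.

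Let $Y\subset X^3_2$ be disjoint from $\Hall_1$, with $F_{[1,11]}\in\Lang(Y)$. We claim that the point $z$ of Lemma \ref{lem:exit} is square-free. If $z_{[i,j]}$ is a square of period $p$, then $j-p\leq2$ and $j>n\geq11$. Its first half belongs to $\Lang(Y)$ and its second half contains $y_{[3,n+1]}$. This last word begins with $G$, so $y_{[1,n+1]}\in\Lang(Y)$, a contradiction. Hence $z$ connects $Y$ to $\Hall_1$.

Let $*$ denote reversal followed by the exchange of $1$ and $2$. Then $F^*=F$ and $\Hall_1^*=\Hall_2$, so $F_{[1,11]}\in\Lang(\Hall_2)$. The claim gives a square-free connection from $\Hall_2$ to $\Hall_1$. It is odd because $F_4=2$ and $F_5=1$. Permuting letters proves the first statement.

For the second statement we consider three cases.

\emph{Case 1: $d=3$ and $\beta=2$.} Consecutive letters of a point differ by $\pm1$ modulo $3$. Consider the lengths of the maximal runs of equal differences. Squares of periods $2$ and $3$ force these lengths to lie in $\{2,3,4\}$. Squares of periods $4$, $6$ and $8$ exclude $22$, $333$, $334$, $433$ and $444$ from the sequence of lengths. If $434$ is also absent, this sequence is a concatenation of words $B2$, where $B$ is $3$, $33$, or one of $4$ and $44$ with at most one $3$ added on each side. Counted by their sums, the words $B2$ have generating function
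\[
Q(\zeta)=\zeta^2\big(\zeta^3+\zeta^6+(1+\zeta^3)^2(\zeta^4+\zeta^8)\big),
\]
and $Q(0.77)<0.992$. So the points without $434$ form a subshift of entropy at most $-\log0.77<\log1.3<\htop(X)$.

Hence $434$ occurs in $Y$. The runs of $F$ have lengths $1,4,3,4,1$, so after permuting letters we have $F\in\Lang(Y)$. The claim connects both $Y$ and $Y^*$ to $\Hall_1$. Applying $*$ to the latter connection gives one from $\Hall_2$ to $Y$.

\emph{Case 2: $d=3$ and $\beta\geq2^+$.} Theorem \ref{thm:br} with $\lambda=2$ gives $L(n)\geq2^n$ for every real exponent greater than $2$. Letting the exponent decrease to $2$ with $n$ fixed gives the same bound for $2^+$. The points of $X$ with no two equal adjacent letters form a proper subshift of an irreducible shift of finite type of entropy $\log2$, so their entropy is less than $\htop(X)$. Thus $aa\in\Lang(Y)$ for some letter $a$. Let $y=ay'$, where $y'$ is a half-line of $\Hall_1$ starting with $a$. Then $b(p)\leq1$, whereas forbidden words have $\ell\geq2p+1$. So $y$ is legal, and Lemma \ref{lem:exit} gives a connection from $Y$ to $\Hall_1$. The mirror image of this argument, with $\Hall_2$ in place of $\Hall_1$, gives the other connection.

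\emph{Case 3: $d\geq4$.} We may assume that the letter $3$ occurs in $Y$. Argue as in Case 2 with $y=3y'$, where $y'$ is any half-line of $\Hall_1$. Now $b(p)=0$ for all $p$.
\end{proof}

\begin{Lemma}\label{lem:binary}
Let $d=2$. There is an odd connection from $\TM$ to itself. If $Y\subset X$ is a subshift disjoint from $\TM$ with $\htop(Y)>\htop(X)/2$, then there are connections from $Y$ to $\TM$ and from $\TM$ to $Y$.
\end{Lemma}

\begin{proof}
We start with the second statement. By symmetry it suffices to connect $Y$ to $\TM$. Up to exchanging letters, $Y$ contains $000$, $01010$ or $00100$. Otherwise the positions with $x_j=x_{j+1}$ would have constant parity in each $x\in Y$. Then $Y\subset\theta(X)\cup\sigma\theta(X)$, which has entropy $\htop(X)/2$. Below, $y'$ is a half-line of $\TM$ with the indicated beginning.

\emph{Case 1: $000\in\Lang(Y)$.} Forbidden words have $\ell>3p$. Take $y=0y'$ with $y'=001\ldots$. Then $b(p)\leq2$, so $y$ is legal, and so is the point $z$ of Lemma \ref{lem:exit}.

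\emph{Case 2: $01010\in\Lang(Y)$.} Forbidden words have $\ell>5p/2$. Take $y=0y'$ with $y'=10100110\ldots$. Since $01010\notin\Lang(\TM)$, we have $b(p)\leq4$ for all $p$, and the first five values are $0,3,0,1,2$. Thus $b(p)\leq3p/2$ and $y$ is legal. A forbidden word in $z$ requires $b(p)>p/2+1$, hence $p=2$. But then $p+b(p)=5\leq n$, contrary to Lemma \ref{lem:exit}.

\emph{Case 3: $00100\in\Lang(Y)$.} Take $y=00y'$ with $y'=100110100101\ldots$, as in \eqref{eq:words}. Since $00100\notin\Lang(\TM)$,
\begin{equation}\label{eq:b}
b(p)\leq4\text{ for all }p,\qquad(b(1),\ldots,b(8))=(1,0,3,1,0,0,1,0).
\end{equation}
As forbidden words have $\ell>7p/3$, none is a prefix of $y$. The word $y_{[2,9]}=01001101$ is not in $\Lang(\TM)$, since it could occur only inside $\theta(11011)$, and $11011\notin\Lang(\TM)$. So a forbidden word starting at $y_2$ would have $\ell-p\leq7$, hence $p\leq5$. But $y_{[2,11]}=0100110100$ has no square prefix. Thus $y$ is legal.

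A forbidden word in $z$ requires $b(p)\geq\ell-2p+1>p/3+1$. By \eqref{eq:b}, $p=3$ and $\ell=8$. If such a word is forbidden, so is $000$. Then $00100$ is always followed by $1$, and $n\geq6=p+b(p)$, contrary to Lemma \ref{lem:exit}.

For the odd connection, take $y$ from Case 3, which is legal for every $\beta\geq(7/3)^+$. Define $z_j=z_{-j}=y_{j+3}$ for $j\geq0$, so that $z_{[-2,\infty)}=y$. A forbidden word $z_{[i,j]}$ of period $p$ must have $i<-2$ and $j>2$. Then $j+3\leq p+b(p)$, and by symmetry $-i+3\leq p+b(p)$. By \eqref{eq:b} its length is at most $2p+2b(p)-5\leq7p/3$, a contradiction. So $z\in X$. Both $z_{(-\infty,0]}$ and $z_{[0,\infty)}$ are half-lines of $\TM$, with special positions $-2$ and $1$, respectively.
\end{proof}

We now compose connections. Let $m\geq1$ and let $Z_0,\ldots,Z_{m+1}\subset X$ be subshifts with $Z_0=Z_{m+1}$, any two of which are equal or disjoint. For $0\leq i\leq m$ let $z^i$ be a connection from $Z_i$ to $Z_{i+1}$. Let $\omega_i$ be the largest integer such that $z^i_{(-\infty,\omega_i)}$ is a half-line of $Z_i$, and let $\alpha_i$ be the least integer such that $z^i_{[\alpha_i,\infty)}$ is a half-line of $Z_{i+1}$.

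An \emph{$M$-itinerary} is a point $x\in\A^\Z$ with \emph{junctions} $e_0<\cdots<e_m$, at least $2M$ apart, such that
\begin{itemize}
\item $x_{[e_i-M,e_i+M)}=z^i_{[-M,M)}$ for $0\leq i\leq m$, and
\item for $0\leq i\leq m+1$, $x$ agrees with a point of $Z_i$ on the \emph{stretch} $[e_{i-1}+\alpha_{i-1},e_i+\omega_i)$, where the first and last stretches are half-lines.
\end{itemize}

\begin{Lemma}\label{lem:chain}
Suppose that either
\begin{enumerate}
\item[(A)] $Z_0,\ldots,Z_m$ are pairwise disjoint, or
\item[(B)] $\beta\geq7/3$ and the ordered pairs $(Z_i,Z_{i+1})$ are distinct.
\end{enumerate}
Then, for all large $M$, every $M$-itinerary belongs to $X$.
\end{Lemma}

\begin{proof}
Choose $k>1+\max_i(|\alpha_i|+|\omega_i|)$ so large that disjoint shifts in the list share no word of length $k$, and
\begin{equation}\label{eq:witness}
z^i_{[\alpha_i-1,k)}\notin\Lang(Z_{i+1}),\qquad z^i_{[-k,\omega_i]}\notin\Lang(Z_i)\qquad(0\leq i\leq m).
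\end{equation}
Put $K=7k$ and call $[e_i-k,e_i+k)$ a \emph{core}. An interval that meets no core lies in a stretch.

Suppose that an $M$-itinerary has a forbidden subword $x_{[a,b)}$ of length $\ell$ and period $p$. By shortening it we may assume $\ell\leq\beta p+1$. It lies in no stretch and in no interval $[e_i-M,e_i+M)$, so $\ell\geq M-k$. For large $M$ we therefore have $p\geq6K$, and an interval of length $2K$ meets at most one core.

Assume first that no junction lies in $[a+K,b-K]$. Then $[a+2K,b-2K)$ lies in the stretch of some $Z_i$. The interval $[a,b)$ leaves this stretch, say on the left. By \eqref{eq:witness}, $x_{[a,a+2K)}\notin\Lang(Z_i)$. But this word occurs again at $a+p$, inside the stretch, a contradiction. So there is a junction $e=e_i\in[a+K,b-K]$.

Assume (A). The numbers $e-a$, $b-e$, $p$ and $\ell-p$ are all at least $K$. Hence some interval of length $K$ in $[a,e)$ has its translate by $p$ in $[e,b)$. Discard the positions at which either copy meets a core. This removes at most $4k$ positions and leaves at most three pieces, one of which has length at least $k$. So a stretch to the left of $e$ and a stretch to the right of $e$ share a word of length $k$ at distance $p$. They must be the first and last stretches. It follows that $a<e_0$, $b>e_m$ and $p>e_m-e_0$.

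Now take two disjoint intervals of length $k$ in $[e_0+k,e_1-k)$. One of them lies in $[a,a+p)$ or in $[a+p,b)$. Its translate by $p$ or by $-p$, respectively, spells the same word and lies in the last or the first stretch. This contradicts the disjointness of $Z_0$ and $Z_1$.

Assume (B). Then $\ell\geq2p+2K$, so $[e-K,e+K)$ has a translate $J\subset[a,b)$ by $p$ or $-p$. The first $6k$ letters of $x_J$ form a word of $Z_i$ and the last $6k$ form a word of $Z_{i+1}$. Each of these parts contains an interval of length $k$ meeting no core. The stretches containing these two intervals therefore belong to shifts equal to $Z_i$ and $Z_{i+1}$. They are different stretches, because $z^i_{[-k,k)}\notin\Lang(Z_{i+1})$ occurs between the two intervals. So $J$ contains a junction with ordered pair $(Z_i,Z_{i+1})$. This junction must be $e$, which is impossible since $p>K$.
\end{proof}

\begin{Theorem}\label{thm:two}
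Let $d\geq2$ and $\beta\geq2$. Then $X^d_\beta$ is universal. If it has positive entropy, it has block systems of period $1$ and rate arbitrarily close to $\htop(X^d_\beta)$.
\end{Theorem}

\begin{proof}
Universality is vacuous unless $X=X^d_\beta$ has positive entropy. By Proposition \ref{prop:embed} it suffices to prove the second statement. Let $h'<\htop(X)$ be close to $\htop(X)$. Let $Z=\TM$ if $d=2$, and otherwise let $Z$ be the union of the images of $\Hall_1$ under permutations of $\A$.

Apply Lemma \ref{lem:closing} and Propositions \ref{prop:label} and \ref{prop:embed} to an ergodic measure of maximal entropy. We obtain an ergodic measure $\nu$ on $X$, of entropy greater than $h'$, carried by concatenations of finitely many blocks none of which is in $\Lang(Z)$. Its support $Y$ is disjoint from $Z$. We will show that $\nu$ closes up modulo $1$. Proposition \ref{prop:label} then finishes the proof.

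After permuting letters, Lemmas \ref{lem:ternary} and \ref{lem:binary} provide two chains of connections:
\[
\begin{array}{lll}
Y\to\Hall_1\to\Hall_2\to Y,\quad&Y\to\Hall_1\to\Hall_0\to\Hall_2\to Y\quad&\text{if }d\geq3,\\[2pt]
Y\to\TM\to Y,&Y\to\TM\to\TM\to Y&\text{if }d=2.
\end{array}
\]
We use the same first connection $z^0$ and the same last connection $z^m$ in both chains, and odd connections everywhere else. Fix a large $M$ for which Lemma \ref{lem:chain} applies to both. Itineraries exist because the intermediate shifts are minimal.

Put $u=z^0_{[-M,\omega_0)}$ and $v=z^m_{[\alpha_m,M)}$, which belong to $\Lang(Y)$. Call the word between the first and last stretches of an itinerary an \emph{excursion}. If $t$ is an excursion, then any left half-line of $Y$ ending in $u$, followed by $t$ and by any right half-line of $Y$ starting with $v$, is again an itinerary. It is therefore legal.

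The special positions within each intermediate stretch have constant parity. This parity changes at each odd connection, and the first and last connections fix it relative to the two ends of the excursion. Hence excursions from the two chains have lengths of opposite parity.

Next, every word of $\TM$ occurs in some $\theta^j(0)$, and $00\in\Lang(\TM)$. So in a point of $\TM$ it occurs at pairs of positions $2^j$ apart, arbitrarily far to the right. The same holds in the factor $\Hall_1$. Applying this to the prescribed ending of the first intermediate stretch gives two excursions whose lengths differ by a power of $2$.

We thus have excursions $t_1,t_2,t_3$ such that $|t_2|-|t_1|$ is a power of $2$ and $|t_3|-|t_1|$ is odd. For every $R$, the numbers $R+|t_i|$ have greatest common divisor $1$. The words $u$ and $v$ have positive measure for $\nu$. By ergodicity there are $\eta>0$ and infinitely many $R$ such that $x_{[0,R)}$ starts with $v$ and ends with $u$ with probability at least $\eta$. When this happens for all $3|\C|$ samples, the words $x^a_{[0,R)}t_i$ are $R$-compatible. So $\nu$ closes up modulo $1$.
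\end{proof}

If we do not ask the coding to be injective, neither an invariant measure nor an entropy bound is needed.

\begin{corollary}
Every Borel automorphism of a standard Borel space with no periodic points has a Borel coloring with three colors that is square-free along every orbit. It also has one with two colors that is $(7/3)^+$-power-free along every orbit.
\end{corollary}

\begin{proof}
Both $X^3_2$ and $X^2_{(7/3)^+}$ have positive entropy \cite{Brandenburg,KS}. Take a block system of period $1$ for either of them, and choose $N$ such that every integer at least $N$ is a sum of block lengths. By Theorem \ref{thm:kst} there is a Borel set whose gaps along orbits lie in $[N,2N]$. Subdivide each gap into intervals of lengths $\ell_i$, by a rule depending only on its length. Color the intervals by applying Lemma \ref{lem:borel} to the first return map of their left endpoints. Then write on each interval a fixed block of the corresponding color and length.
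\end{proof}

The arguments of this section rely on forbidden words containing squares, so they do not extend to smaller exponents. By Theorem \ref{thm:period}, the part of Climenhaga's question on universality that remains open is equivalent to the following.

\begin{question}\label{question}
Let $\beta<2$ and suppose that $X^d_\beta$ has positive entropy. Does it carry totally ergodic measures of entropy arbitrarily close to $\htop(X^d_\beta)$?
\end{question}

\end{document}
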